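\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac12}
\newcommand{\Le}{\mathit{Le}}
\newcommand{\Sc}{\mathit{Sc}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exact non-equilibrium structure factor of mixtures between rigid walls at arbitrary Lewis, Schmidt and Rayleigh numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Walls and buoyancy together control the largest fluctuations in a mixture held in a temperature gradient. We solve the linearized fluctuating Boussinesq equations for a layer between no-slip, conducting, impermeable plates, keeping gravity, inertia and the coupling of temperature to concentration. For any number of components, the dynamic structure factor follows in closed form from the bulk solution and one $2\times2$ matrix. For a binary mixture we derive the static structure factor through second order in the wave number. For large Lewis and Schmidt numbers we also find a new strong-gravity law for the integral relaxation time, and we obtain the non-equilibrium Casimir pressure for realistic walls, horizontal or vertical, from an explicit determinant.
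\end{abstract}

\section{Introduction}

A gradient of temperature or concentration couples thermal velocity fluctuations to the diffusive modes of a fluid. The resulting non-equilibrium (NE) fluctuations grow as $q^{-4}$ at small wave number $q$, until gravity or the walls cut them off~\cite{KCD,LN,SS,Book}. Shadowgraph experiments reach the range where both effects matter.

For realistic walls, Ortiz de Z\'arate, Kirkpatrick and Sengers~\cite{OKS} obtained the dynamic structure factor of a binary mixture in closed form. In the units introduced below it is
\begin{equation}\label{old}
S(\omega,q)=\frac{2F}{\omega^2+q^4}\left[\frac1{q^2}+\frac{4(1-\cosh q)}{q^3(q+\sinh q)}\right].
\end{equation}
This result requires zero gravity, an infinite Lewis number $\Le$ and an infinite Schmidt number $\Sc$.

Other work relaxes these assumptions only in part. With gravity and walls, but still for $\Le=\Sc=\infty$, the structure factor is a series over numerically determined modes~\cite{OFS,Gir1,Gir2}; inertia was included there by simulation. The coupling of velocity, temperature and concentration under gravity~\cite{Croc}, and gravity effects in ternary mixtures~\cite{Tern}, have been treated with bulk theories. Even for a one-component fluid, rigid walls have been handled by mode expansions~\cite{SC} or Galerkin approximations~\cite{OS}. The NE Casimir pressure for realistic walls has been evaluated from a double series at zero gravity~\cite{KOS}. Pruszczyk, Cerbino and Gambassi~\cite{PCG} recently computed it with gravity for vertical plates. They used stress-free and Dirichlet conditions, and left no-slip impermeable walls as an open problem.

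Here we remove all three assumptions behind Eq.~\eqref{old}, and also the restriction to two components. The reason this is possible is that a cosine expansion satisfies all but two of the wall conditions, however many solutes there are. Expanding in a basis that misses some boundary conditions, and solving for the resulting boundary terms, is an old device of stability theory~\cite{Jef}. A trace of it is the diagonal-plus-rank-one form of the coefficients in Appendix~B of Ref.~\cite{OKS}. We apply it to the complete stochastic problem.

Section~\ref{S2} states the equations, and Section~\ref{S3} derives the general solution, Eq.~\eqref{main}. Section~\ref{S4} makes it explicit for a binary mixture. Section~\ref{S5} treats small wave numbers and strong gravity, and Section~\ref{S6} the Casimir effect. We conclude in Section~\ref{S7}.

\section{Fluctuating fields and boundary conditions}\label{S2}

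The mixture fills a horizontal layer of thickness $L$. Its properties and the vertical gradients $\nabla T$ and $\nabla c$ are uniform, and the noise is evaluated at the mean temperature, as in Ref.~\cite{OKS}. We measure length in units of $L$ and time in units of $L^2/D$, where $D$ is the mass diffusivity. The walls are at $z=\pm\half$, with $z$ pointing upward.

Let $w$ be the vertical velocity fluctuation. Let $\Phi=(\theta,c_1,c_2,\dots)^T$ collect the fluctuations of temperature and concentrations. We Fourier transform in time and along the walls, and put $p=\mathrm i\omega$ and $K=q^2-\partial_z^2$. The linearized Boussinesq equations~\cite{Book} are then
\begin{equation}\label{eqs}
K(K+p/\Sc)\,w-q^2\,\mathbf b\cdot\Phi=f,\qquad
(p+\mathsf DK)\,\Phi+\boldsymbol\gamma\,w=\zeta .
\end{equation}
Here $\Sc=\nu/D$, with $\nu$ the kinematic viscosity. The vector $\boldsymbol\gamma$ contains the mean gradients and $\mathbf b$ the buoyancy coefficients. The diffusivity matrix $\mathsf D$ has positive eigenvalues and may include Soret, Dufour and cross-diffusion terms.

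For a binary mixture with a Soret-induced gradient and no Dufour effect, we measure $\theta$ in units of $L\nabla T$ and $c$ in units of $L\nabla c$. Then
\begin{equation}\label{binary}
\boldsymbol\gamma=\begin{pmatrix}1\\1\end{pmatrix},\quad
\mathsf D=\begin{pmatrix}\Le&0\\-1&1\end{pmatrix},\quad
\mathbf b=\begin{pmatrix}B\\R\end{pmatrix}
=\frac{gL^4}{\nu D}\begin{pmatrix}\alpha\nabla T\\-\beta\nabla c\end{pmatrix}.
\end{equation}
The Lewis number is the thermal diffusivity divided by $D$, and $\alpha,\beta$ are the thermal and solutal expansion coefficients. Thus $R$ is minus the solutal Rayleigh number, and $\psi=R/B$ is the separation ratio. Positive $R$ and $B$ correspond to stable stratification.

At the walls we require
\begin{equation}\label{bc}
w=\partial_zw=0,\qquad \theta=0,\qquad \text{zero total flux of each solute}.
\end{equation}
In the binary case the dissipative flux is $-\partial_z(c-\theta)$, so its Soret part is retained.

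The forces $f$ and $\zeta$ are uncorrelated derivatives of white noise. Equations~\eqref{eqs} are therefore understood in weak form. They are integrated against test fields $(\hat w,\hat\Phi)$ with $\hat w=\partial_z\hat w=\hat\theta=0$ at the walls, and zero solute flux is the natural boundary condition. By the fluctuation-dissipation theorem~\cite{Book,OKS}, the force acting on a real test field has spectral intensity
\begin{equation}\label{fdt}
\int dz\,\bigl[2Fq^2(K\hat w)^2+2\,\partial_z\hat\Phi^T\mathsf O\,\partial_z\hat\Phi+2q^2\hat\Phi^T\mathsf O\,\hat\Phi\bigr],
\qquad F=\frac{k_BT}{\rho\nu DL}.
\end{equation}
Here $\mathsf O$ is the dimensionless Onsager matrix and $\rho$ the density. We omit the factor $(2\pi)^3\delta(\omega-\omega')\delta(\mathbf q-\mathbf q')$ from all spectra. We assume that the quiescent state is linearly stable at the wave number $q>0$ considered, as it must be for a stationary spectrum to exist.

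\section{Coupled fluctuations between rigid walls}\label{S3}

We expand $U=(w,\Phi)$ as
\begin{equation}
U(z)=\sum_{n\in\mathbb Z}U_ne_n(z),\qquad e_n=\cos[n\pi(z+\half)],\qquad U_n=U_{-n}=\int dz\,e_nU .
\end{equation}
On $e_n$ the operator $K$ takes the value $x_n=q^2+n^2\pi^2$. The symbols $\sum_+$ and $\sum_-$ denote sums over all even and all odd integers $n$, with $x=x_n$ in the summand. Light scattering and shadowgraphy measure the layer average $U_0$.

The cosines are a basis for fields that satisfy only $\partial_zw=0$ at the walls, and they diagonalize every term of the weak form. It remains to impose $w=\theta=0$. Let $P$ be the matrix that selects $(w,\theta)$ from $U$. Taking the sum and difference of the values at the two walls, these conditions read
\begin{equation}\label{con}
P\sum\nolimits_\pm U_n=0 .
\end{equation}
The test fields obey the same constraints. Each parity therefore acquires a two-component Lagrange multiplier $\lambda_\pm$, and
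\begin{equation}\label{modes}
H(x_n)U_n=\xi_n+P^T\lambda_\pm,\qquad
H(x)=\begin{pmatrix}x(x+p/\Sc)&-q^2\mathbf b^T\\ \boldsymbol\gamma&p+\mathsf Dx\end{pmatrix}.
\end{equation}
The multipliers stand for the pressure and the heat flux at the walls. Evaluating Eq.~\eqref{fdt} on the cosines gives the statistics of the forces $\xi_n=(f_n,\zeta_n)$:
\begin{equation}\label{noise}
\langle\xi_n\xi_m^\dagger\rangle=\half(\delta_{nm}+\delta_{n,-m})N(x_n),\qquad
N(x)=\operatorname{diag}(2Fq^2x^2,\;2x\mathsf O).
\end{equation}
The extension of Eq.~\eqref{fdt} to unconstrained test fields is immaterial, since any other extension only shifts $\lambda_\pm$.

We now introduce the response and the spectrum of the \emph{unbounded} fluid at squared wave number $x$, together with their sums:
\begin{equation}\label{defs}
G=H^{-1},\qquad S^{\rm b}=GNG^\dagger,\qquad
M_\pm=P\Bigl(\sum\nolimits_\pm G\Bigr)P^T,\qquad
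\Sigma_\pm=\sum\nolimits_\pm S^{\rm b}.
\end{equation}
All summands are $O(n^{-2})$. Write $G_n=G(x_n)$ and $S_n^{\rm b}=S^{\rm b}(x_n)$.

The $2\times2$ matrices $M_\pm$ are invertible. Indeed, a null vector $\lambda$ would give a solution $U_n=G_nP^T\lambda$ of the unforced problem with growth rate $\mathrm i\omega$, which stability excludes. At the isolated frequencies where some $H(x_n)$ is singular, the formulas below hold by continuity.

Substituting Eq.~\eqref{modes} into Eq.~\eqref{con} gives $\lambda_\pm=-M_\pm^{-1}P\sum_\pm G_m\xi_m$. Hence
\begin{equation}\label{sol}
U_n=G_n\xi_n-Q_n\sum\nolimits_\pm G_m\xi_m,\qquad Q_n=G_nP^TM_\pm^{-1}P,
\end{equation}
where the sign is the parity of $n$. Modes of opposite parity are uncorrelated. For equal parity, Eq.~\eqref{noise} yields
\begin{equation}
\langle U_nU_m^\dagger\rangle=\half(\delta_{nm}+\delta_{n,-m})S_n^{\rm b}-Q_nS^{\rm b}_m-S_n^{\rm b}Q_m^\dagger+Q_n\Sigma_\pm Q_m^\dagger .
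\end{equation}
This determines the full two-point function. Its element $n=m=0$ is our main result, the matrix of measured dynamic structure factors:
\begin{equation}\label{main}
\boxed{\;\mathsf S(\omega,q)=S_0^{\rm b}-Q_0S_0^{\rm b}-S_0^{\rm b}Q_0^\dagger+Q_0\Sigma_+Q_0^\dagger\;}
\end{equation}

The sums in Eq.~\eqref{defs} can be done exactly. The partial-fraction expansions of the hyperbolic functions give, with $\kappa^2=q^2-y$,
\begin{equation}\label{spm}
s_\pm(y)\equiv\sum\nolimits_\pm\frac1{x-y}=\frac{[\coth(\kappa/2)]^{\pm1}}{2\kappa}.
\end{equation}
Any rational function $\mathcal R$ that vanishes at infinity is the sum of its principal parts at its poles $y_j$. Therefore
\begin{equation}\label{rule}
\sum\nolimits_\pm\mathcal R(x)=\sum_j\operatorname*{Res}_{y=y_j}\bigl[\mathcal R(y)\,s_\pm(y)\bigr].
\end{equation}
The entries of $G$ and $S^{\rm b}$ are functions of this kind. Their poles are the zeros of the bulk polynomial $\Delta(x)=\det H(x)$ and their complex conjugates. So Eq.~\eqref{main} is a finite combination of hyperbolic functions, and no eigenvalue of the confined problem is needed. The static structure factor is the integral $\int\mathsf S\,d\omega/2\pi$.

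\section{Non-equilibrium concentration fluctuations in a binary mixture}\label{S4}

From now on $S$ denotes the concentration spectrum generated by the random stress. This is the NE contribution of Ref.~\cite{OKS}; the remainder is the part of Eq.~\eqref{main} proportional to $\mathsf O$. We abbreviate
\[
v=x(x+p/\Sc),\qquad h=p+\Le\,x,\qquad d=p+x .
\]
For the coefficients~\eqref{binary},
\begin{gather}
\Delta=vhd+q^2[Bd+R(h+x)],\\
G=\frac1\Delta\begin{pmatrix}hd&q^2(Bd+Rx)&q^2Rh\\-d&vd+q^2R&-q^2R\\-(h+x)&vx-q^2B&vh+q^2B\end{pmatrix}.
\end{gather}
The matrix $M_+$ is the sum of the upper left $2\times2$ block of $G$. Define
\[
(\ell_1,\ell_2)=\frac{\bigl(-(h+x),\;vx-q^2B\bigr)}{\Delta}\bigg|_{x=q^2}M_+^{-1}.
\]
Then Eq.~\eqref{sol} gives
\begin{equation}\label{bin}
S(\omega,q)=2Fq^2\sum\nolimits_+\frac{x^2\,\bigl|\delta_{n0}(h+x)+(\ell_1h-\ell_2)d\bigr|^2}{|\Delta|^2}.
\end{equation}
The terms containing $\delta_{n0}$ are explicit, and the rest is summed by Eq.~\eqref{rule}. Since $\Delta$ is a quartic in $x$, even its roots are available in radicals. Equation~\eqref{bin} holds for all $\Le$, $\Sc$, $R$ and $B$ in the stable range, and for either sign of $\psi$.

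Without gravity, $\Delta=vhd$ and $M_+$ is triangular. Solving for $\ell_2$ and then $\ell_1$, we obtain
\begin{gather}
S(\omega,q)=\frac{2Fq^2}{\omega^2+q^4}\sum\nolimits_+\frac{|a_n-\hat a|^2}{x^2+\omega^2/\Sc^2},\label{zerog}\\
a_n=\delta_{n0}+\frac{q^2}{h(q^2)}\left[\delta_{n0}-\frac{1/h(x_n)}{\sum_+1/h}\right],\qquad
\hat a=\frac{\sum_+a_n/v}{\sum_+1/v}.\notag
\end{gather}
The only poles that enter Eq.~\eqref{rule} are now $0$, $\pm\mathrm i\omega/\Sc$ and $\pm\mathrm i\omega/\Le$.

For $\Le\to\infty$ we have $a_n=\delta_{n0}$. Using $\operatorname{Re}(1/v)=1/(x^2+\omega^2/\Sc^2)$, we find for any $\Sc$
\begin{gather}
S(\omega,q)=\frac{2Fq^2\operatorname{Re}I(\mathrm i\omega)}{\omega^2+q^4},\qquad S(q)=F\,I(q^2),\label{Sc}\\
I(p)=\frac1{r^2q^4}\left[1-\frac{2(r^2-1)}{rq\,[\,r\coth(q/2)-\coth(rq/2)\,]}\right],\qquad r^2=1+\frac{p}{\Sc\,q^2}.\notag
\end{gather}
The static result follows by closing the frequency contour, because $I$ is analytic and bounded for $\operatorname{Re}p\ge0$. As $\Sc\to\infty$ we have $r\to1$, and Eq.~\eqref{Sc} reduces to Eq.~\eqref{old}.

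\section{Small wave numbers and strong gravity}\label{S5}

We first keep all parameters arbitrary but fixed, with $R>-720$. Appendix~\ref{A} shows that
\begin{equation}\label{small}
S(q)=\frac{F}{720+R}\left\{1+q^2\left[\frac{1440+R}{720+R}\,\mu+\frac1{21}-\frac1{42\Sc}\right]+O(q^4)\right\},
\end{equation}
where
\begin{equation}\label{mu}
\mu=-\frac1{21}+\frac3{28\Le}-\frac{10R+(32R+131B)/\Le}{665280}.
\end{equation}
The plateau $F/(720+R)$ was known for $\Le=\Sc=\infty$~\cite{OFS}. We see that it is exact for all $\Le$, $\Sc$ and $B$.

Equation~\eqref{mu} can be checked against stability theory. At the long-wave threshold $R=-720$, with $B=R/\psi$, the coefficient $\mu$ changes sign at $\psi=131/(34\Le-131)$. This is the known separation ratio at which the critical wave number of Soret convection reaches zero~\cite{KM}.

Without gravity, Eq.~\eqref{small} becomes
\begin{equation}
S(q)=\frac F{720}\left[1+q^2\left(\frac3{14\Le}-\frac1{21}-\frac1{42\Sc}\right)+O(q^4)\right].
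\end{equation}
Hence $S(q)$ initially \emph{rises} whenever $\Le<9\Sc/(2\Sc+1)$. This inequality holds for $\Le\approx\Sc\approx1$, as in a gas. The maximum of the intensity then lies away from $q=0$, an effect that the large-$\Le$ theory cannot describe.

We next consider strong stable stratification, in the model of Refs.~\cite{OFS,Gir1}. There $\Sc=\infty$ and $\theta$ is omitted, so $P$ selects only $w$. Let $(\cdot,\cdot)$ denote the integral of a product over the layer. Let $\mathcal G_p$ be the inverse of $K(K+p/\Sc)$ with no-slip conditions. Eliminating $w$ gives
\[
\partial_tc=-\mathcal Lc+\text{noise},\qquad \mathcal L=K+RV,\qquad V=q^2\mathcal G_0 .
\]
Here $K$ has Neumann conditions, $\mathcal L$ is self-adjoint, and the noise has intensity $2FV$. The equal-time covariance is
\begin{equation}\label{lyap}
C=2F\int_0^\infty dt\,e^{-t\mathcal L}Ve^{-t\mathcal L},\qquad \mathcal LC+C\mathcal L=2FV .
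\end{equation}
We study the integral of the normalized time correlation function,
\[
\tau(q)=\frac{S(0,q)}{2S(q)},\qquad S(q)=(1,C1),
\]
in the range $1\ll q\ll R^{1/4}$.

For the denominator, $RV\le\mathcal L$ implies $C\le F/R$. Equation~\eqref{lyap} also gives $(\mathcal L1,C1)=F(1,V1)$. The Cauchy--Schwarz inequality then yields
\[
F^2(1,V1)^2\le S(q)\,(\mathcal L1,C\mathcal L1)\le S(q)\,\frac FR\,\|\mathcal L1\|^2 .
\]
By the construction of Section~\ref{S3}, $q^2V1=1-b(z)$, where $b$ has the even cosine coefficients $x_n^{-2}/\sum_+x^{-2}$. Consequently
\begin{equation}\label{bound}
\frac{(1,1-b)^2}{\|1-b+q^4/R\|^2}\le\frac{R\,S(q)}F\le1 .
\end{equation}
Both $(1,b)$ and $\|b\|^2$ are $O(1/q)$. Thus $S(q)\sim F/R$ throughout the range.

For the numerator, put $\Lambda=Rq^2$. At $\omega=0$ we have $\Delta=x^3+\Lambda$, $G_{ww}=x/\Delta$ and $G_{cw}=-1/\Delta$. Equation~\eqref{main} gives
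\begin{equation}\label{S0}
S(0,q)=\frac{2Fq^2}{(q^6+\Lambda)^2}\left[q^4+\frac{\Lambda-q^6}{(\Lambda+q^6)M_+}+\frac{\Lambda\,\partial_\Lambda M_+}{M_+^2}\right],
\qquad M_\pm=\sum_{y_j^3=-\Lambda}\frac{s_\pm(y_j)}{3y_j}.
\end{equation}
In our range $\Lambda\gg q^6\gg1$. The three values of $\kappa$ approach $\Lambda^{1/6}$ and $\Lambda^{1/6}e^{\pm\mathrm i\pi/3}$, and the hyperbolic factors tend to one exponentially. Hence $M_+\sim\Lambda^{-1/2}/6$ and $\partial_\Lambda M_+\sim-\Lambda^{-3/2}/12$. The last two terms in the bracket then add up to $3\Lambda^{1/2}$, and
\begin{equation}\label{tau}
\tau(q)\sim\frac{q^2}R+\frac3{q\sqrt R}\qquad(1\ll q\ll R^{1/4}).
\end{equation}

The first term is the bulk buoyancy time. The second comes from wall layers of thickness $\Lambda^{-1/6}$. As $R\to\infty$, the minimum of $\tau$ in this range lies at
\begin{equation}
q_{\min}\sim(9R/4)^{1/6},\qquad \tau_{\min}\sim3(9/4)^{1/3}R^{-2/3}.
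\end{equation}
Giraudet et al.~\cite{Gir1} located the minimum of the $1/e$ decay time near $q=720^{1/4}$, independently of $R$. The integral time is a different quantity, sensitive to the slow tail of the correlation function. Equation~\eqref{tau} shows that the walls control it up to a wave number that grows without bound. The expansion parameter $q_{\min}^2\Lambda^{-1/3}$ decreases only as $R^{-1/9}$, so Eq.~\eqref{S0} should be used at laboratory values of $R$.

\section{Mean-square fluctuations and the NE Casimir effect}\label{S6}

The NE Casimir pressure is proportional to the layer average $\overline{\langle c^2\rangle}$~\cite{KOS,PCG}. We evaluate it for $\Le=\Sc=\infty$, the limit used in those works. By Eq.~\eqref{lyap} and the cyclic property of the trace,
\begin{equation}\label{trace}
\Tr C=F\Tr(\mathcal L^{-1}V)=F\,\partial_R\ln\det(1+RK^{-1}V).
\end{equation}
The random diffusion flux adds $2\chi K$ to the noise intensity, where $\chi$ is the equilibrium structure factor. It changes $C$ to $\chi+(1-\chi R/F)C$, so it only multiplies the excess over equilibrium by a constant.

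Equation~\eqref{trace} holds for any orientation of the plates, provided $V$ is the Stokes mobility along the gradient. We treat two orientations together, keeping $z$ normal to the walls. In each, we specify a bulk mobility $\mathsf m$ of the constrained velocity components and the direction $\mathbf e$ of the gradient.

For horizontal plates, $\mathsf m=q^2/x^2$ and $\mathbf e=1$. For vertical plates, we expand the tangential velocities in cosines and the normal velocity in sines. The constraints are then that the components along and across $\mathbf q$ vanish at the walls. If $\varphi$ is the angle between $\mathbf q$ and the vertical,
\begin{equation}
\mathsf m=\operatorname{diag}\bigl((x-q^2)/x^2,\;1/x\bigr),\qquad \mathbf e=(\cos\varphi,\sin\varphi)^T .
\end{equation}

In both cases we eliminate the multipliers as in Eq.~\eqref{sol}. In the orthonormal cosine basis, for $n,m\ge0$ of equal parity, the result is
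\[
V_{nm}=\mathbf e^T\mathsf m_n\mathbf e\,\delta_{nm}-\sqrt{(2-\delta_{n0})(2-\delta_{m0})}\;
\mathbf e^T\mathsf m_n\Bigl(\sum\nolimits_\pm\mathsf m\Bigr)^{-1}\mathsf m_m\mathbf e .
\]
Put $u=\mathbf e^T\mathsf m\mathbf e/x$. The matrix determinant lemma gives
\begin{gather}
\det(1+RK^{-1}V)=\prod_{n\ge0}(1+Ru_n)\prod_\pm\frac{\det\mathcal M_\pm(R)}{\det\mathcal M_\pm(0)},\label{det}\\
\mathcal M_\pm(R)=\sum\nolimits_\pm\left[\mathsf m-\frac{R\,(\mathsf m\mathbf e)(\mathsf m\mathbf e)^T}{x(1+Ru)}\right].\label{calM}
\end{gather}
Now $1+Ru=\Delta/x^3$, where $\Delta$ is a cubic with roots $y_j$. With $\kappa_j^2=q^2-y_j$, the product formula for $\sinh$ turns the infinite product into $\prod_j\kappa_j\sinh\kappa_j/(q\sinh q)^3$. We conclude that
\begin{equation}\label{cas}
\boxed{\;\overline{\langle c^2\rangle}=F\int\frac{d^2q}{(2\pi)^2}\,\partial_R\ln\Bigl[\det\mathcal M_+\,\det\mathcal M_-\prod_{j=1}^3\kappa_j\sinh\kappa_j\Bigr]\;}
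\end{equation}

For horizontal plates, $\Delta=x^3+Rq^2$ and $\mathcal M_\pm=q^2M_\pm$, with $M_\pm$ given in Eq.~\eqref{S0}. This sums the layer average of the double series in Refs.~\cite{OKS,KOS} and extends it to nonzero gravity.

For vertical plates, $\Delta=x^3+R(x-q^2\cos^2\varphi)$ and
\begin{equation}\label{vert}
\mathcal M_\pm=\sum\nolimits_\pm\frac1{x\Delta}
\begin{pmatrix}(x-q^2)(x^2+R\sin^2\varphi)&-R(x-q^2)\sin\varphi\cos\varphi\\
-R(x-q^2)\sin\varphi\cos\varphi&x^3+R(x-q^2)\cos^2\varphi\end{pmatrix},
\end{equation}
which Eq.~\eqref{rule} evaluates in closed form. This solves the problem left open in Ref.~\cite{PCG}, whose scaling function is $\Psi(X)=X\,\overline{\langle c^2\rangle}/F$ with $X=R^{1/4}$.

At large separation, Appendix~\ref{B} shows that
\begin{equation}\label{large}
\Psi(X)=\Psi_{\rm bulk}+\frac{\Psi_1}X+o(X^{-1}),\qquad
\Psi_1=\frac1{8\pi}+\int\frac{d^2k}{(2\pi)^2}\ln\bigl[8k^2\det\mathcal M_\infty\bigr].
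\end{equation}
Here $\mathcal M_\infty$ is Eq.~\eqref{vert} at $R=1$ and $q=k$, with $s_\pm$ replaced by $1/(2\kappa)$. The same appendix proves
\begin{equation}\label{sign}
\Psi_1\le\frac1{8\pi}-\frac{353}{8192}<0 .
\end{equation}
The model boundary conditions of Ref.~\cite{PCG} give $\Psi_1=-1/(8\pi)$. Impermeable stress-free walls would give only the first term of $\Psi_1$ in Eq.~\eqref{large}, which has the opposite sign. The no-slip condition reverses the sign again. Thus the $1/L$ decay and the direction of the force at large separation predicted in Ref.~\cite{PCG} both hold for realistic walls.

\section{Summary and conclusions}\label{S7}

Rigid, conducting, impermeable plates modify the bulk response of a mixture through two constraints for each parity. This gives the closed form~\eqref{main} for the dynamic structure factor, with any number of components and at any stable values of the Lewis, Schmidt and Rayleigh numbers. Equation~\eqref{bin} is its binary version, and contains Eq.~\eqref{old} as a limit.

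The small-$q$ plateau is independent of inertia and heat conduction, but its curvature is not, and can change sign. For $\Le=\Sc=\infty$ we have also obtained the relaxation law~\eqref{tau} and the Casimir formula~\eqref{cas}.

All of these results belong to linearized Boussinesq theory with uniform coefficients. In the general case the static structure factor still requires one frequency integral. We have not extended Eqs.~\eqref{tau} and~\eqref{cas} to finite $\Le$ or $\Sc$.

\appendix
\section{Expansion at small wave number}\label{A}

Let $\mathcal T_p$ be the inverse of $p+\Le K$ with Dirichlet conditions. Let $\Pi$ project onto functions of zero mean, and let $\mathcal E_p$ be the Neumann inverse of $p+K$ on such functions. With only the random stress present,
\[
\theta=-\mathcal T_pw,\qquad (p+K)(c-\theta)=-w-p\theta .
\]
Separating the mean $c_0$ from $\Pi c$ gives
\begin{gather*}
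(p+q^2)c_0=-(a_p,w),\qquad a_p=1+q^2\mathcal T_p1,\\
B\theta+Rc=Rc_0-Yw,\qquad Y=(B+R\Pi)\mathcal T_p+R\,\mathcal E_p\Pi(1-p\mathcal T_p).
\end{gather*}
Hence $w=\mathcal W_p(q^2Rc_0+f)$, with $\mathcal W_p=(\mathcal G_p^{-1}+q^2Y)^{-1}$. It follows that
\begin{equation}\label{SD}
S(\omega,q)=\frac{2Fq^2\mathcal N(p)}{\mathcal D(p)\mathcal D(-p)},\qquad \mathcal D(p)=p+q^2+q^2R\,m(p),
\end{equation}
where
\[
m(p)=(a_p,\mathcal W_p1),\qquad \mathcal N(p)=(K\mathcal W_p^Ta_p,\,K\mathcal W_{-p}^Ta_{-p}).
\]
Fix $0<\delta<\pi^2\min(1,\Le,\Sc)$. For small $q$, the operators $\mathcal T_p$, $\mathcal E_p$, $K\mathcal G_p$ and $Y$ are uniformly bounded in $\operatorname{Re}p\ge-\delta$. They are analytic in $p$ and $q^2$, so the expansions below are uniform.

At $p=q=0$ we have $\mathcal G_01=W=(z^2-\frac14)^2/24$ and $\mathcal T_01=(\frac14-z^2)/(2\Le)$. Polynomial integration gives
\begin{gather*}
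(1,W)=\frac1{720},\qquad (W',W')=\frac1{30240},\qquad (W,\mathcal T_01)=\frac1{6720\Le},\\
(W,\mathcal E_0\Pi W)=\frac{10}{12!},\qquad (W,\mathcal T_0W)=\frac{131}{12!\,\Le},\qquad (W,\Pi\mathcal T_0W)=\frac{32}{12!\,\Le}.
\end{gather*}
To first order in $q^2$ and $p$, therefore, $m=\frac1{720}+m_1q^2-m_2p$, with
\[
m_1=-2(W',W')+(W,\mathcal T_01)-(W,YW)=\frac\mu{720},\qquad m_2=\frac1{30240\,\Sc}.
\]
The function $\mathcal N$ is even in $p$. For $\hat w=\mathcal W_0^Ta_0$ we have $\mathcal N(0)=(\hat w,a_0)-q^2(\hat w,Y\hat w)$. Thus
\[
\mathcal N(0)=\tfrac1{720}+\bigl(2m_1+\tfrac1{15120}\bigr)q^2+O(q^4).
\]

Put $D_0=1+R/720>0$. For small $q$, the only zero of $\mathcal D$ in $\operatorname{Re}p\ge-\delta$ is $p=-\Gamma$, with
\[
\Gamma=\frac{q^2(D_0+q^2Rm_1)}{1-q^2Rm_2}+O(q^6).
\]
In $S(q)=\int S\,dp/(2\pi\mathrm i)$ we move the contour from the imaginary axis to $\operatorname{Re}p=-\delta$. The pole contributes
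\begin{equation}\label{pole}
\frac{F\,\mathcal N(0)}{(1-q^2Rm_2)(D_0+q^2Rm_1)}+O(q^4).
\end{equation}

On the new contour, $\mathcal D(p)\mathcal D(-p)=-p^2[1+O(q^2)]$. Also $\mathcal N=\half[I(p)+I(-p)]+O(q^2)$, where $I(p)=(1,\mathcal G_p1)$ is taken at $q=0$; this follows from $\mathcal G_p^{-1}+\mathcal G_{-p}^{-1}=2K^2$. Closing to the left, the term $I(-p)$ gives zero. Closing to the right, the term $I(p)$ gives $Fq^2I'(0)=-Fq^2m_2$. Adding this to Eq.~\eqref{pole} and expanding yields Eq.~\eqref{small}.

\section{Vertical plates at large separation}\label{B}

Put $\mathbf q=X\mathbf k$ and $\eta=Ru/(1+Ru)$. By Eq.~\eqref{det},
\begin{equation}\label{Psi}
X\Psi(X)=\int\frac{d^2k}{(2\pi)^2}\Bigl[\sum_{n\ge0}\eta_n+\sum_\pm R\partial_R\ln\det\mathcal M_\pm\Bigr].
\end{equation}
As a function of $k_z=n\pi/X\ge0$, the quantity $\eta$ is independent of $X$, has at most one local maximum, and obeys $\eta\le1/(1+k^4)$. The first sum therefore differs from $X\int_0^\infty\eta\,dk_z/\pi$ by at most $2/(1+k^4)$. The difference tends to $\half\eta(0)$, and the integral produces the term $X\Psi_{\rm bulk}$.

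Let $\tilde{\mathsf m}$ be the summand of Eq.~\eqref{calM}. The Cauchy--Schwarz inequality gives
\[
\frac{\mathsf m}{1+Ru}\le\tilde{\mathsf m}\le\mathsf m,\qquad
0\le-R\partial_R\tilde{\mathsf m}=\frac Rx(\tilde{\mathsf m}\mathbf e)(\tilde{\mathsf m}\mathbf e)^T\le\eta\,\tilde{\mathsf m}.
\]
Hence $|R\partial_R\ln\det\mathcal M_\pm|\le2/(1+k^4)$. By dominated convergence, we may replace the sums $\mathcal M_\pm$ in Eq.~\eqref{Psi} by integrals over $k_z$. This gives
\[
\Psi_1=\int\frac{d^2k}{(2\pi)^2}\left[\frac12\,\frac{\sin^2\varphi}{k^4+\sin^2\varphi}+2R\partial_R\ln J\right]_{R=1},
\qquad J=\frac{\det\mathcal M_\infty(R)}{\det\mathcal M_\infty(0)},
\]
where $\mathcal M_\infty(0)=\operatorname{diag}\bigl(1/(4k),1/(2k)\bigr)$.

The first term integrates to $1/(8\pi)$. The ratio $J$ depends only on $R/k^4$ and $\varphi$, so $R\partial_R=-\frac14k\partial_k$. An integration by parts then yields Eq.~\eqref{large}. There are no boundary terms, because $(1+k^{-4})^{-2}\le J\le1$ at $R=1$.

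To determine the sign, we use $\ln\det A\le\Tr(A-1)$ for a matrix with positive eigenvalues. Put $k_z=k\tan\sigma$, $x=k^2/\cos^2\sigma$ and $\varpi=1-\cos^2\varphi\cos^2\sigma$. Then
\[
\ln J\le-\int_{-\pi/2}^{\pi/2}\frac{d\sigma}{2\pi}\,\frac{4\cos^2\varphi\sin^4\sigma+2\sin^2\varphi}{x^2+\varpi}.
\]
Since $\int_0^\infty k\,dk/(x^2+\varpi)=\pi\cos^2\sigma/(4\sqrt\varpi)$, we obtain
\[
\int\frac{d^2k}{(2\pi)^2}\ln J\le-\frac1{16}\left\langle\frac{\cos^2\sigma\,(4\cos^2\varphi\sin^4\sigma+2\sin^2\varphi)}{\sqrt\varpi}\right\rangle,
\]
where the brackets denote uniform averages over $\sigma$ and $\varphi$. Finally, $\varpi^{-1/2}\ge1+\half\cos^2\varphi\cos^2\sigma$. The average is therefore at least $\frac58+\frac{33}{512}=\frac{353}{512}$, which proves Eq.~\eqref{sign}.

\end{document}
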